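\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\sphere}{\mathbb S^2}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Inverse scattering with monostatic data]{Inverse electromagnetic scattering by conducting bodies: monostatic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

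\begin{document}
\begin{abstract}
We study whether the echoes recorded by a single antenna determine a conducting body in three dimensions.
The model is the full Maxwell system, and the body may have any Lipschitz shape with connected exterior.
We prove global uniqueness from an arbitrary frequency interval in the planar, cylindrical, and spherical scanning geometries.
On a patch of a plane or cylinder, the imaginary part of the echo of one fixed dipole is sufficient, and the body may be penetrable with unknown anisotropic material parameters.
On a patch of a sufficiently large sphere, the echoes of tangential dipoles determine a perfect conductor.
We also show that far-field backscattering in one polarization determines a perfectly conducting target on or above a conducting ground plane, or a cavity in that plane.
The proofs recover an electrostatic potential from the radiative part of the echo.
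\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
In a monostatic experiment, one antenna both transmits a wave and records its echo.
This is the usual mode of operation in radar imaging~\cite{CB}.
Millimeter-wave scanners collect such echoes on a surface close to the object~\cite{SMH}, and the radar signature of a cavity is modeled by scattering from an indented ground plane~\cite{ABW}.
In optics, the imaginary part of the echo of a dipole governs its emission rate~\cite{NH}.
Standard imaging methods for these data neglect multiple scattering.
Here we prove that the exact data determine the shape of a conducting body, including the parts that the antenna cannot see directly.

\subsection{Problem formulation}
Let $B_r$ and $S_r$ be the open ball and the sphere of radius $r$ about the origin.
The background $\Omega_0$ is either $\R^3$ or the half-space $\R^3_+=\{x_3>0\}$.
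The air occupies a connected open set $\Omega$ with Lipschitz boundary such that, for some $a>0$,
\begin{equation}\label{eq:domain}
\Omega\setminus\overline B_a=\Omega_0\setminus\overline B_a.
\end{equation}
The conductor $D=\R^3\setminus\overline\Omega$ has finitely many components, and their closures are disjoint.
We write $D=P\cup L$, where $P$ is the union of the perfectly conducting components and $L$ is the union of the remaining ones, called lossy.
In $L$, the permittivity $\varepsilon$, permeability $\mu$, and conductivity $\sigma$ are bounded, measurable, real symmetric, and uniformly positive definite matrix functions, independent of the frequency.
Outside $L$ we set $\varepsilon=\mu=\mathrm{Id}$ and $\sigma=0$.
In the half-space case we assume $L=\emptyset$ and call the unbounded component of $D$ the ground.

At wavenumber $k>0$, the total electric field $E=E^i+E^s$ satisfies
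\begin{equation}\label{eq:maxwell}
\curl\mu^{-1}\curl E-(k^2\varepsilon+ik\sigma)E=0\quad\text{outside }\overline P,
\qquad \nu\times E=0\quad\text{on }\partial P,
\end{equation}
away from the sources of the incident field $E^i$.
The scattered field is outgoing, with $E^s(r\theta)=r^{-1}e^{ikr}E^\infty(\theta)+O(r^{-2})$.
All dot products are bilinear.

We consider two kinds of data.
For $\Omega_0=\R^3$, let $\Phi_k(y)=e^{ik|y|}/(4\pi|y|)$.
Given $|x|>a$ and a unit vector $p\in\R^3$, define
\begin{equation}\label{eq:dipole}
G^\pm_{x,p}=(\mathrm{Id}+k^{-2}\nabla\dv)\big(p\,\Phi_{\pm k}(\cdot-x)\big).
\end{equation}
Thus $G^+_{x,p}$ is the field of an electric dipole at $x$.
Its \emph{near-field echo} is
\begin{equation}\label{eq:echo}
m(x,p;k)=p\cdot E^s(x),\qquad E^i=G^+_{x,p}.
\end{equation}
The power delivered by the dipole is proportional to $k/(6\pi)+\im m$.

For $\Omega_0=\R^3_+$, put $y^*=(y_1,y_2,-y_3)$ and $V^\sharp(y)=-V(y^*)^*$.
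A field with $V^\sharp=V$ is called symmetric; its tangential components vanish on $\{y_3=0\}$.
Write $F_{\theta,e}(y)=e\,e^{-ik\theta\cdot y}$ for $\theta\in\sphere$ and $e\perp\theta$.
For $\theta_3>0$, the \emph{far-field echo} in vertical polarization is
\begin{equation}\label{eq:farecho}
M(\theta;k)=v\cdot E^\infty(\theta),\qquad
E^i=F_{\theta,v}+F_{\theta,v}^\sharp,\qquad v=e_3-\theta_3\theta.
\end{equation}

Let $I\subset(0,\infty)$ be a nonempty open interval.
The inverse problem is to find $\Omega$ from the values, for $k\in I$, of $m$ on a patch of a surface or of $M$ on an open set of directions.

\subsection{Previous work}
A perfect conductor is determined by its far-field patterns when the incident and observation directions vary independently~\cite[Chapter~7]{CK}.
The proof continues a measured field toward the obstacle.
This step is unavailable for monostatic data, which contain only one value of each scattered field.

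Most results for such data use high frequencies or short times.
The physical optics inversion~\cite{Le} and the asymptotics of Majda~\cite{Ma} recover convex bodies.
Convex polyhedral conductors were treated in~\cite{LLW}, and strips containing a conductor were obtained from sparse data in~\cite{AJL}.
The enclosure method finds the distance from the antenna to a conductor~\cite{Ik}.
Li, Liu, and Shi~\cite{LLS} proved that multifrequency far-field backscattering determines a convex obstacle and its boundary condition, and the near-field problem was studied in~\cite{LL}.
For an interior Helmholtz problem, Liu~\cite{Liu} proved uniqueness when the antenna fills an open set, using the blow-up of the echo at the boundary.
For potentials, Rakesh and Uhlmann~\cite{RU} considered an antenna on a sphere and obtained uniqueness under a condition on angular derivatives.
To our knowledge, uniqueness for conductors of general shape has been open for the data~\eqref{eq:echo} on a surface and for the data~\eqref{eq:farecho}.

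We resolve these questions for planar and cylindrical apertures, for spherical apertures of radius at least $2a$, and for targets and cavities at a ground plane.
In each case we continue the data to zero frequency and recover the potential of the uncharged conductor in a uniform electric field.
On a plane or cylinder, we continue the echo along straight lines through infinity.
This yields the echo of an incoming dipole, and the difference of the two echoes has a limit that is linear in the potential.
On a sphere, the radiation flux gives the first fundamental form of a convex surface whose coordinates are the potentials, and the rigidity theorem of Cohn-Vossen~\cite{CV} applies.
Over a ground plane, the flux identity for evanescent waves gives the square of a generating function for the potential.

Several ingredients are known.
The electrostatic limit is the classical Rayleigh approximation~\cite{DK}, and the use of the optical theorem to obtain radiative terms from it goes back at least to Twersky~\cite{Tw}.
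Low-frequency expansions were applied to inverse Maxwell problems with many receivers in~\cite{DLL}.
The recovery of an oscillating function on a ray from its imaginary part follows Novikov~\cite{No}.
The final electrostatic step is a variant of Schiffer's argument~\cite[Section~5.1]{CK}.

Section~\ref{sec:direct} treats the forward problem, its static limit, and the flux identity.
The uniqueness theorems are stated and proved in Section~\ref{sec:unique}.
Section~\ref{sec:conclusion} discusses their scope, and Appendix~\ref{app:compact} contains a compactness lemma.

\section{Forward problem and flux identity}\label{sec:direct}
\subsection{Scattered field and static limit}
Fix $b>a$ such that all antenna positions satisfy $|x|>b$.
Let $\chi\in C_c^\infty(B_b)$ be radial, with $0\le\chi\le1$ and $\chi=1$ near $\overline B_a$.
For scalar or vector solutions of $(\Delta+k^2)u=0$ in a spherical shell, the quantity
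\[
W(u,v)=\int_{S_r}(u\cdot\partial_\nu v-v\cdot\partial_\nu u)\,ds
\]
is independent of $r$.
Unless stated otherwise, we take $a<r<b$.
Translating the sphere shows that $W(\partial_ju,v)=-W(u,\partial_jv)$.
In particular,
\begin{equation}\label{eq:gradient}
W(V,\nabla f)=0\qquad\text{if }\dv V=0.
\end{equation}
For $\im k\ge0$, a Helmholtz solution $v$ in $\{|x|>a\}$ is outgoing if each component satisfies
\begin{equation}\label{eq:green}
v(x)=W\big(v,\Phi_k(\cdot-x)\big),\qquad |x|>r.
\end{equation}
This is equivalent to the Sommerfeld condition for $k>0$, to square integrability near infinity for $\im k>0$, and to decay at infinity for $k=0$.

Set $\K=(0,\infty)\cup\{\im k>0\}$ and $\M_k=\curl\curl-k^2$.
For $k\in\K$, the solutions of $\M_kV=0$ are the divergence-free Helmholtz solutions.
An \emph{incident field} is such a solution in a neighborhood of $\overline B_b$.
Let $X=\{V\in H(\curl;\R^3):V=0\text{ in }P\}$ and
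\[
\mathfrak b_k(E,V)=\int\big(\mu^{-1}\curl E\cdot\curl V-(k^2\varepsilon+ik\sigma)E\cdot V\big)\,dx.
\]
A solution of~\eqref{eq:maxwell} is a pair $(E,E^s)$ with the following properties.
The field $E\in H_{\rm loc}(\curl;B_b)$ vanishes in $P$ and satisfies
\begin{equation}\label{eq:weak}
\mathfrak b_k(E,V)=0\qquad\text{for all }V\in X\text{ with compact support in }B_b.
\end{equation}
The field $E^s$ is an outgoing solution of $\M_kE^s=0$ in $\{|x|>a\}$, and $E=E^i+E^s$ in $\Omega_0\cap\{a<|x|<b\}$.
In the half-space case, incident and scattered fields are required to be symmetric.

We next define the static problem.
Let $h$ be harmonic in $\R^3$, and odd in $x_3$ in the half-space case.
Put $h_0=(1-\chi)h\mathbf 1_{\Omega_0}$ and
\[
\V=\{v\in L^6(\R^3):\nabla v\in L^2(\R^3),\ \nabla v=0\text{ in }D\},\qquad \|v\|_\V=\|\nabla v\|_{L^2}.
\]
Elements of $\V$ vanish on the ground, and those with compact support are dense.
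By the Sobolev inequality and the Riesz theorem, there is a unique $u_h\in h_0+\V$ such that
\begin{equation}\label{eq:static}
\int\nabla u_h\cdot\nabla v\,dx=0\qquad\text{for all compactly supported }v\in\V.
\end{equation}
Moreover, $\|u_h-h_0\|_\V\le C\|h\|_{C^1(\overline B_b)}$.
The potential $u_h$ is harmonic in $\Omega$ and constant on each component of $D$.
Since $\partial\Omega$ is Lipschitz, $u_h$ is continuous in $\R^3$; see~\cite[Section~8.10]{GT}.
In free space, set $\phi_h=u_h-h$.
In the half-space case, use this definition in $\Omega_0\setminus\overline B_a$ and extend $\phi_h$ as an odd function of $x_3$.
Then $\phi_h$ is harmonic for $|x|>a$ and decays at infinity.
We write $u_p$ and $\phi_p$ when $h=p\cdot x$.

\begin{proposition}\label{prop:direct}
For every $k\in\K$ and every incident field, problem~\eqref{eq:maxwell} has exactly one solution.
If $E^i$ depends holomorphically on $k$ in $\{\im k>0\}$, so does $E^s$.
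Let $k_n\in\K$ tend to $k$, and let $E^i_n$ be incident fields at $k_n$ that converge uniformly on $B_b$ to $E^i$.
\begin{enumerate}
\item[(i)] If $k\in\K$ and $E^i$ is an incident field, then $E_n^s\to E^s$.
\item[(ii)] If $k=0$ and $E^i=\nabla h$, then $E_n^s\to\nabla\phi_h$.
\end{enumerate}
Both limits hold locally uniformly in $\{|x|>a\}$, with all derivatives.
\end{proposition}
\begin{proof}
Let $\im k>0$.
The real part of $(i/k)\mathfrak b_k(V,\overline V)$ is coercive on $X$.
Hence there is a unique $\widetilde E\in X$ with $\mathfrak b_k(\widetilde E,V)=\int_\Omega\M_k(\chi E^i)\cdot V$ for all $V\in X$, and it depends holomorphically on $k$.
Set $E=\widetilde E+(1-\chi)E^i\mathbf 1_{\Omega_0}$, and $E^s=\widetilde E-\chi E^i$ in $\Omega_0\setminus\overline B_a$.
In the half-space case, the symmetric extension of $E^s$ solves $\M_kE^s=0$, because $V+V^\sharp$ has zero tangential trace on the plane for every test field $V$.
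This gives a solution.

Suppose that $k\in\K$ and $E^i=0$.
Extend $E$ by $E^s\mathbf 1_{\Omega_0}$, test the equation with $\chi(x/r)\overline E$, and let $r\to\infty$.
If $\im k>0$, coercivity gives $E=0$.
If $k>0$, the imaginary part gives
\[
\int_L\sigma E\cdot\overline E\,dx+\int_{\sphere\cap\Omega_0}|E^\infty|^2\,d\theta=0.
\]
Thus $E=0$ in $L$, and $E=0$ in $\Omega$ by Rellich's lemma and analyticity.

Now let $(E_n,E_n^s)$ be solutions for data as in (i) or (ii), and assume first that $E_n$ is bounded in $L^2(B_b)$.
By Lemma~\ref{lem:compact}, a subsequence converges to a pair $(E,E^s)$.
In case (i), this pair solves~\eqref{eq:maxwell}.
In case (ii), extend $E$ by $(\nabla h+E^s)\mathbf 1_{\Omega_0}$.
Then $\mathfrak b_0(E,V)=0$ for all compactly supported $V\in X$.
By~\eqref{eq:green}, the field $\widetilde E=E-\nabla h_0$ is $O(|x|^{-1})$ and its curl is $O(|x|^{-2})$.
Testing with the conjugate of $\chi(x/r)\widetilde E$ and letting $r\to\infty$, we obtain $\curl\widetilde E=0$ in $\R^3$.
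Hence $\widetilde E=\nabla\widetilde u$, and~\eqref{eq:lossylimit} with $v=\overline{\widetilde u}$ gives $E=0$ in $L$.

For $|x|>b$, the function $\widetilde u$ is harmonic in $\Omega_0$ with decaying gradient.
In free space it therefore equals a constant plus $O(|x|^{-1})$, and we take the constant to be zero.
In the half-space case we normalize $\widetilde u=0$ on the ground, and odd reflection gives the same decay.
Thus $\widetilde u\in\V$.
For compactly supported $v\in\V$, equation~\eqref{eq:weak} gives $\int_\Omega E_n\cdot\nabla(\chi v)=0$.
Also $\int_\Omega E\cdot\nabla((1-\chi)v)=0$, since $E$ is divergence free in $\Omega_0\setminus\overline B_a$.
It follows that $h_0+\widetilde u$ satisfies~\eqref{eq:static}, so $E=\nabla u_h$.

If $E_n$ were unbounded, we could pass to a subsequence and divide by $\|E_n\|_{L^2(B_b)}$.
The preceding argument would give a limit of norm one with $E^i=0$ or $h=0$, contrary to uniqueness.
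Hence $E_n$ is bounded, and the whole sequence converges because the limit is unique.
Finally, for $k>0$, take $k_n=k+i/n$ and $E_n^i(y)=E^i(k_ny/k)$, which is defined for large $n$ by analyticity.
The limit of the corresponding solutions proves existence at $k$.
\end{proof}

\subsection{Reciprocity and radiation flux}
For incident fields $E^i,F^i$ at the same wavenumber, define
\begin{equation}\label{eq:form}
\A(E^i,F^i)=W(E^s,F^i).
\end{equation}
By Proposition~\ref{prop:direct}, this bilinear form is bounded for the uniform norm on $B_b$.
Its values are therefore real analytic in any parameter on which the incident fields depend real analytically.
If the incident fields are holomorphic in $k\ne0$, then~\eqref{eq:form} is holomorphic for $\im k>0$ and continuous on $\K$.
By Schwarz reflection, such a function is determined on $\K$ by its values on $I$.
We refer to these two facts as \emph{analytic continuation of the data}.
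The far-field form of~\eqref{eq:green} is
\begin{equation}\label{eq:farfield}
e\cdot E^\infty(\theta)=\frac1{4\pi}W(E^s,F_{\theta,e})\quad(e\perp\theta),\qquad \theta\cdot E^\infty(\theta)=0.
\end{equation}

\begin{lemma}\label{lem:flux}
Let $k>0$.
The form $\A$ is symmetric.
If $L=\emptyset$, then
\begin{equation}\label{eq:flux}
\A(E^i,\overline{F^i})-\overline{\A(F^i,\overline{E^i})}
=2ik\int_{\sphere}E^\infty\cdot\overline{F^\infty}\,d\theta.
\end{equation}
\end{lemma}
\begin{proof}
Write $E=E^i+E^s$ and $F=F^i+F^s$ in the whole shell $a<|x|<b$.
Test~\eqref{eq:weak} for each total field with $\chi$ times the other, and subtract.
Since the material matrices are symmetric,
\[
\int\big(\curl E\cdot(\nabla\chi\times F)-\curl F\cdot(\nabla\chi\times E)\big)\,dx=0.
\]
In the half-space case the integrand is even in $x_3$, so the integral may be taken over the whole shell.
With $\nu=x/|x|$, the integrand equals
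\[
(\partial_\nu\chi)\big(F\cdot\partial_\nu E-E\cdot\partial_\nu F-\nu\cdot\curl(E\times F)\big).
\]
The last term has zero integral over each sphere, and hence $W(E,F)=0$.
Green's formula and the radiation condition give $W(E^i,F^i)=W(E^s,F^s)=0$.
This proves symmetry.

If $L=\emptyset$, the conjugate of a total field also satisfies~\eqref{eq:weak}, so $W(E,\overline F)=0$.
Expanding this identity and using $W(E^s,\overline{F^s})=-2ik\int E^\infty\cdot\overline{F^\infty}$ gives~\eqref{eq:flux}.
\end{proof}

\subsection{Dipole echoes at low frequency}
Let $\Omega_0=\R^3$.
By~\eqref{eq:gradient} and~\eqref{eq:green}, $p\cdot E^s(x)=\A(E^i,G^+_{x,p})$ for every incident field.
Define
\[
m^\pm(x,p;k)=\A(G^\pm_{x,p},G^\pm_{x,p}).
\]
Then $m^+=m$ is the measured echo, while $m^-$ is not measured.
Set
\[
\boldsymbol\phi=(\phi_{e_1},\phi_{e_2},\phi_{e_3}),\qquad U(x)=x+\boldsymbol\phi(x),\qquad \partial_p=p\cdot\nabla.
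\]

\begin{proposition}\label{prop:limits}
For $|x|>b$,
\begin{equation}\label{eq:linear}
\lim_{k\downarrow0}\frac{3\pi}{2ik}\big(m^+(x,p;k)-m^-(x,p;k)\big)=\partial_p\phi_p(x).
\end{equation}
If $L=\emptyset$, then also
\begin{equation}\label{eq:metric}
1+\lim_{k\downarrow0}\frac{6\pi}{k}\im m(x,p;k)=|\partial_pU(x)|^2.
\end{equation}
\end{proposition}
\begin{proof}
Write $G^\pm_{x,p}=Y\pm ikJ$ with real incident fields $Y$ and $J$.
The field $J$ is obtained from~\eqref{eq:dipole} by replacing $\Phi_{\pm k}(y)$ with
\[
\frac{\sin k|y|}{4\pi k|y|}=\frac1{4\pi}\Big(1-\frac{k^2|y|^2}{6}+O(k^4)\Big).
\]
Thus $J\to p/(6\pi)$ uniformly on $B_b$.
If incident fields $F^i$ tend to a constant vector $e$ as $k\downarrow0$, Proposition~\ref{prop:direct} gives $\A(F^i,J)=O(1)$ and
\begin{equation}\label{eq:FY}
\A(F^i,Y)=p\cdot F^s(x)-ik\A(F^i,J)\longrightarrow\partial_p\phi_e(x).
\end{equation}
Since $m^+-m^-=4ik\A(J,Y)$, the choice $F^i=J$ proves~\eqref{eq:linear}.

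Let $L=\emptyset$, and let $Y^\infty$ be the far-field pattern for the incident field $Y$.
By~\eqref{eq:flux},
\[
k^{-1}\im m=\int_{\sphere}|Y^\infty|^2\,d\theta+2\re\A(J,Y)-k\im\A(J,J).
\]
For unit vectors $e\perp\theta$, equations~\eqref{eq:farfield} and~\eqref{eq:FY} give
\[
e\cdot Y^\infty(\theta)=\frac1{4\pi}\A(F_{\theta,e},Y)\longrightarrow\frac1{4\pi}\,e\cdot\partial_p\boldsymbol\phi(x).
\]
The convergence is uniform, because Proposition~\ref{prop:direct} allows $\theta$ and $e$ to vary along the sequence.
For $q\in\R^3$ we have
\begin{equation}\label{eq:average}
\int_{\sphere}|q-(q\cdot\theta)\theta|^2\,d\theta=\frac{8\pi}3|q|^2.
\end{equation}
Hence $6\pi k^{-1}\im m\to|\partial_p\boldsymbol\phi|^2+2p\cdot\partial_p\boldsymbol\phi$, which is~\eqref{eq:metric}.
\end{proof}

\section{Uniqueness for the inverse problem}\label{sec:unique}
Consider two scatterers that satisfy the assumptions of Section~\ref{sec:intro} with the same $\Omega_0$ and $a$.
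Their air regions are $\Omega_1$ and $\Omega_2$, and their echoes are $m_j$ or $M_j$.
The first theorem uses one polarization and only the power delivered by the dipole.

\begin{theorem}\label{thm:ruled}
Let $\Omega_0=\R^3$.
Let $\Sigma$ be a plane or an infinite circular cylinder disjoint from $\overline B_a$, and let $\Sigma'\subset\Sigma$ be nonempty and relatively open.
Fix a unit vector $p$.
If
\[
\im m_1(x,p;k)=\im m_2(x,p;k)\qquad(x\in\Sigma',\ k\in I),
\]
then $\Omega_1=\Omega_2$.
\end{theorem}

The material parameters and the division into perfect and lossy components are unknown here and may differ for the two scatterers.
The theorem applies to any plane that has both scatterers strictly on the same side, since the origin and $a$ can then be chosen accordingly.
A straight line cannot replace the surface: if $p$ is parallel to the line, rotating the scatterer about it preserves the data.

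\begin{theorem}\label{thm:sphere}
Let $\Omega_0=\R^3$, and let both scatterers be perfect conductors.
Let $R\ge2a$, and let $\Sigma'\subset S_R$ be nonempty and relatively open.
If
\[
m_1(x,p;k)=m_2(x,p;k)\qquad(x\in\Sigma',\ p\perp x,\ k\in I),
\]
then $\Omega_1=\Omega_2$.
\end{theorem}

The third theorem concerns far-field data over a ground plane.

\begin{theorem}\label{thm:ground}
Let $\Omega_0=\R^3_+$, and let $\Theta$ be a nonempty open subset of the upper hemisphere.
Suppose that
\[
M_1(\theta;k)=M_2(\theta;k)\qquad(\theta\in\Theta,\ k\in I).
\]
If $\Omega_1\subset\R^3_+$ (a target) or $\Omega_1\supset\R^3_+$ (a cavity), then $\Omega_1=\Omega_2$.
No such inclusion is required of $\Omega_2$.
For general local perturbations of the plane, at most two air regions have the same data.
\end{theorem}

\subsection{Determination by one static potential}
All three theorems reduce to the following lemma.

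\begin{lemma}\label{lem:static}
Let $p$ be a unit vector, with $p=e_3$ in the half-space case.
If the functions $\phi_p$ of the two scatterers agree for large $|x|$, then $\Omega_1=\Omega_2$.
\end{lemma}
\begin{proof}
Denote the two potentials $u_p$ by $u_1$ and $u_2$.
Let $\mathcal Z$ be the finite set of values that $u_1$ takes on $D_1$ or $u_2$ takes on $D_2$.
Let $\mathcal G$ be the component of $\Omega_1\cap\Omega_2$ containing $\Omega_0\setminus\overline B_a$.
By analyticity and continuity, $u_1=u_2$ on $\overline{\mathcal G}$.
Since $\partial\mathcal G\subset\partial\Omega_1\cup\partial\Omega_2$, we have $u_1(\partial\mathcal G)\subset\mathcal Z$.

Suppose that the open set $\Omega_1\setminus\overline\Omega_2$ is nonempty.
The function $u_1$ is harmonic and nonconstant in the connected set $\Omega_1$, so its values on this open set contain an interval.
By Sard's theorem, one of them is a regular value $t\notin\mathcal Z$.
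The level set $\{u_1=t\}$ is a smooth surface in $\Omega_1$ and is closed in $\R^3$.
Let $S$ be a component of it that meets $\Omega_1\setminus\overline\Omega_2$.
It misses $\partial\mathcal G$, and hence lies in $\Omega_1\setminus\mathcal G\subset\overline B_a$.
Thus $S$ is a compact connected surface without boundary.

Apply~\eqref{eq:static} to a mollification of the indicator of the region bounded by $S$.
This gives $\int_S\partial_\nu u_1\,ds=0$.
But $\partial_\nu u_1$ has no zero on $S$, a contradiction.
Therefore $\Omega_1\subset\overline\Omega_2$, and likewise $\Omega_2\subset\overline\Omega_1$.
A Lipschitz domain is the interior of its closure, so $\Omega_1=\Omega_2$.
\end{proof}

We shall also use an elementary observation.
If $\phi$ is harmonic for $|x|>a$, decays at infinity, and satisfies $\partial_p\phi=0$, then $\phi=0$.
Indeed, $\phi$ vanishes on every line parallel to $p$ that misses $\overline B_a$.

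\subsection{Planar and cylindrical apertures}
On a straight line, the outgoing echo at one end continues to the incoming echo at the other end.

\begin{proposition}\label{prop:line}
Fix $k>0$ and $p$, and let $\ell$ be a line disjoint from $\overline B_b$.
If $\im m_1^+=\im m_2^+$ on $\ell$, then $m_1^+=m_2^+$ and $m_1^-=m_2^-$ on $\ell$.
\end{proposition}
\begin{proof}
Parametrize the two ends of $\ell$ by $x(t)=x_0+e/t$, where $|e|=1$ and $t\ne0$.
Put
\[
\rho(t,y)=|e+t(x_0-y)|,\qquad
\Psi_t(y)=\frac{t}{4\pi\rho}\exp\Big(ik\,\frac{\rho-1}{t}\Big).
\]
Since $\rho(0,y)=1$, the function $\Psi_t(y)$ is analytic for $t$ near zero and $y$ near $\overline B_b$.
We have $|y-x(t)|=\rho/|t|$, and therefore
\[
e^{ik/t}\Psi_t(y)=
\begin{cases}\Phi_k(y-x(t)),&t>0,\\ -\Phi_{-k}(y-x(t)),&t<0.\end{cases}
\]
Thus $H_t=(\mathrm{Id}+k^{-2}\nabla\dv)(p\Psi_t)$ is an analytic family of incident fields, and $g(t)=(\A_1-\A_2)(H_t,H_t)$ is analytic near $t=0$.
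By bilinearity,
\begin{equation}\label{eq:twoends}
e^{2ik/t}g(t)=
\begin{cases}(m_1^+-m_2^+)(x(t),p;k),&t>0,\\ (m_1^--m_2^-)(x(t),p;k),&t<0.\end{cases}
\end{equation}
Suppose that $g(t)=ct^N+O(t^{N+1})$ with $c\ne0$.
The hypothesis then gives $\im(ce^{2ik/t})\to0$ as $t\downarrow0$, which is false.
Hence $g=0$.
By~\eqref{eq:twoends}, each difference vanishes on a half-line of $\ell$.
Both are real analytic on $\ell$, so they vanish on the whole line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ruled}]
Choose $b>a$ so that $\Sigma$ misses $\overline B_b$.
For $k\in I$, analyticity gives $\im m_1=\im m_2$ on all of $\Sigma$.
Since $\Sigma$ is a union of lines, Proposition~\ref{prop:line} gives $m_1^\pm=m_2^\pm$ on $\Sigma$.
By analytic continuation of the data, these identities hold for all $k>0$.

Let $\phi$ be the difference of the two functions $\phi_p$.
By~\eqref{eq:linear}, $\partial_p\phi=0$ on $\Sigma$.
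This function is harmonic and decays at infinity.
The maximum principle shows that it vanishes in the component of $\R^3\setminus\Sigma$ that does not contain $\overline B_b$.
It then vanishes for all $|x|>a$, so $\phi=0$ there.
Lemma~\ref{lem:static} completes the proof.
\end{proof}

\subsection{Spherical apertures}
By~\eqref{eq:metric}, tangential echoes determine the metric induced on $S_R$ by the map $U$.
We use the rigidity theorem of Cohn-Vossen in the following form~\cite{CV},~\cite[Chapter~12]{Sp}.
If two real-analytic immersions $X_1,X_2:\sphere\to\R^3$ have positive Gaussian curvature and induce the same metric, then $X_2=QX_1+c$ for an orthogonal matrix $Q$ and a vector $c$.
The next proposition verifies the curvature hypothesis and provides the information needed to remove $Q$ and $c$.

\begin{proposition}\label{prop:convex}
Let $R\ge2a$ and $X_R(\theta)=U(R\theta)/R$.
Then $X_R$ is an immersion of $\sphere$ with positive Gaussian curvature.
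Its mean over $\sphere$ is zero, and its spherical harmonic component of degree one is $\theta\mapsto\Lambda\theta$ with $\Lambda$ symmetric and positive definite.
\end{proposition}
\begin{proof}
Fix a unit vector $p$.
Let $\phi^B$ equal $-p\cdot x$ in $B_a$ and $-a^3p\cdot x/|x|^3$ outside.
By~\eqref{eq:static} and density, $\nabla\phi_p$ is orthogonal to $\nabla\V$.
Since $\phi^B-\phi_p\in\V$,
\begin{equation}\label{eq:energy}
\int_{\R^3}|\nabla\phi_p|^2\,dx\le\int_{\R^3}|\nabla\phi^B|^2\,dx=4\pi a^3.
\end{equation}
Taking $v=\chi$ in~\eqref{eq:static} shows that $\phi_p$ has no monopole term.
Hence
\[
\phi_p(r\theta)=\sum_{n\ge1}(a/r)^{n+1}f_n(\theta),\qquad r>a,
\]
where $f_n$ is a spherical harmonic of degree $n$.
By Dirichlet's principle in $B_a$, the left side of~\eqref{eq:energy} is at least $a\sum(2n+1)\|f_n\|_{L^2(\sphere)}^2$.
The addition theorem gives $4\pi\|f_n\|_\infty^2\le(2n+1)\|f_n\|_{L^2(\sphere)}^2$, and thus
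\begin{equation}\label{eq:multipoles}
\sum_{n\ge1}\|f_n\|_\infty^2\le a^2.
\end{equation}

Let $\theta(t)$ be a great circle with unit speed.
Then $f_n(\theta(t))$ is a trigonometric polynomial of degree at most $n$.
Bernstein's inequality, the Cauchy--Schwarz inequality, and $a/R\le1/2$ give
\[
\frac1R\Big|\frac{d^j}{dt^j}\phi_p(R\theta(t))\Big|\le\frac14\Big(\sum_{n\ge1}n^{2j}4^{-n}\Big)^{1/2}.
\]
The sum equals $20/27$ for $j=1$ and $380/81$ for $j=2$.
Since $p$ is arbitrary, the curve $\gamma(t)=X_R(\theta(t))$ satisfies
\[
|\gamma'-\theta'|\le\tfrac14,\qquad |\gamma''+\theta|\le\tfrac35.
\]
The first bound shows that $X_R$ is an immersion and that its unit normal $N$ satisfies $|N\cdot\theta'|\le1/4$ for every unit tangent vector $\theta'$.
With a suitable orientation, $N\cdot\theta\ge\sqrt{15}/4$.
Then $N\cdot\gamma''\le3/5-\sqrt{15}/4<0$ in every direction.
The second fundamental form is therefore definite, and the Gaussian curvature is positive.

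The mean of $X_R$ vanishes because there is no monopole term.
Write $f_1(\theta)=a\,\theta\cdot Tp$, so that $\|T\|\le1$ by~\eqref{eq:multipoles}.
Testing~\eqref{eq:static} for $u_p$ and $u_q$ with $\chi u_q$ and $\chi u_p$ gives $W(u_p,u_q)=0$.
Hence $W(\phi_p,q\cdot x)=4\pi a^3q\cdot Tp$ is symmetric in $p$ and $q$.
It follows that $\Lambda=\mathrm{Id}+(a/R)^3T$ is symmetric and positive definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The unit tangent bundle of $S_R$ is connected.
By analytic continuation of the data, $m_1=m_2$ on this bundle for all $k>0$.
By~\eqref{eq:metric}, the two immersions $X_{R,1}$ and $X_{R,2}$ induce the same metric.
Proposition~\ref{prop:convex} and the rigidity theorem give $X_{R,2}=QX_{R,1}+c$.
Taking means gives $c=0$, and taking components of degree one gives $\Lambda_2=Q\Lambda_1$.
Uniqueness of the polar decomposition implies $Q=\mathrm{Id}$.
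The two functions $\boldsymbol\phi$ thus agree on $S_R$, and outside $S_R$ by the maximum principle.
The conclusion follows from Lemma~\ref{lem:static}.
\end{proof}

\subsection{Far-field data over a ground plane}
Let $\Omega_0=\R^3_+$, and abbreviate $u=u_{e_3}$ and $\phi=\phi_{e_3}$.
For $\xi\in\R^2$ and $y=(y',y_3)$, define
\[
\psi_{\xi,k}(y)=e^{i\xi\cdot y'}\cos\big(y_3\sqrt{k^2-|\xi|^2}\big),\qquad
E_\xi^i=\nabla\partial_3\psi_{\xi,k}+k^2\psi_{\xi,k}e_3.
\]
These are symmetric incident fields, and they extend to entire functions of $(\xi,k)$.
For real $k$ we have $\overline{E^i_\xi}=E^i_{-\xi}$.
As $k\to0$ with $\xi$ fixed,
\[
E_\xi^i\to\nabla h_\xi,\qquad h_\xi=\partial_3\psi_{\xi,0}=|\xi|\sinh(|\xi|y_3)e^{i\xi\cdot y'}.
\]
Set $\alpha(\xi,k)=\A(E_\xi^i,E_\xi^i)$.
If $\theta=(\theta',\theta_3)$, $\xi=-k\theta'$, and $v$ is as in~\eqref{eq:farecho}, then $E^i_\xi=\frac12k^2(F_{\theta,v}+F^\sharp_{\theta,v})$.
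Since scattered fields are symmetric, \eqref{eq:farfield} becomes
\begin{equation}\label{eq:halffar}
e\cdot E^\infty(\theta)=\frac1{8\pi}\A\big(E^i,F_{\theta,e}+F^\sharp_{\theta,e}\big),\qquad\theta\in\sphere,\ e\perp\theta.
\end{equation}
In particular,
\begin{equation}\label{eq:alphadata}
\alpha(-k\theta',k)=2\pi k^4M(\theta;k).
\end{equation}

\begin{proposition}\label{prop:square}
Let $\beta(\xi)=W(\phi,h_\xi)$ and $d=W(\phi,x_3)$.
Then
\begin{align}
\lim_{k\downarrow0}k^{-5}\big(\alpha(\xi,k)-\overline{\alpha(-\xi,k)}\big)&=\frac{i}{3\pi}\,\beta(\xi)^2,\label{eq:square}\\
\lim_{\xi\to0}|\xi|^{-4}\lim_{k\downarrow0}k^{-2}\alpha(\xi,k)&=-d.\label{eq:moment}
\end{align}
If $\Omega\subset\R^3_+$ or $\Omega\supset\R^3_+$, then $d=0$ implies $\phi=0$.
\end{proposition}
\begin{proof}
By~\eqref{eq:gradient}, $\A(F^i,E_\xi^i)=k^2W(F_3^s,\psi_{\xi,k})$.
If $F^i\to\nabla h$ as $k\downarrow0$, Proposition~\ref{prop:direct} therefore gives
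\begin{equation}\label{eq:hertz}
k^{-2}\A(F^i,E_\xi^i)\longrightarrow W(\partial_3\phi_h,\psi_{\xi,0})=-W(\phi_h,h_\xi).
\end{equation}
The field $F_{\theta,e}+F^\sharp_{\theta,e}$ tends to $2(e\cdot e_3)e_3$, which is vertical for every polarization.
By~\eqref{eq:halffar}, symmetry of $\A$, and~\eqref{eq:hertz},
\[
k^{-2}E_\xi^\infty(\theta)\longrightarrow-\frac{\beta(\xi)}{4\pi}(e_3-\theta_3\theta)
\]
uniformly on $\sphere$.
The flux identity~\eqref{eq:flux} for $E^i_\xi$ and $E^i_{-\xi}$ reads
\[
\alpha(\xi,k)-\overline{\alpha(-\xi,k)}=2ik\int_{\sphere}E_\xi^\infty\cdot\overline{E_{-\xi}^\infty}\,d\theta.
\]
Using $\overline{\beta(-\xi)}=\beta(\xi)$ and~\eqref{eq:average}, we obtain~\eqref{eq:square}.
Next take $F^i=E^i_\xi$ in~\eqref{eq:hertz}.
Since $|\xi|^{-2}h_\xi\to x_3$ and $\phi_h$ depends continuously on $h$, this gives~\eqref{eq:moment}.

For the last assertion, put $z=\max(x_3,0)$ and $S_r^+=S_r\cap\R^3_+$, where $r>a$.
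Let $w\in H^1_{\rm loc}(\R^3)$ be locally constant in $D$ and zero on the ground.
Equation~\eqref{eq:static}, applied to radial cutoffs of $w$, gives $\int_{B_r}\nabla u\cdot\nabla w=\int_{S_r^+}w\,\partial_\nu u$.
Similarly, $\int_{B_r}\nabla z\cdot\nabla w=\int_{S_r^+}w\,\partial_\nu z$ if $w$ vanishes for $x_3<0$.
We apply these formulas to $\int_{B_r}|\nabla(u-z)|^2$.
For the mixed term, we use the second formula with $w=u$ when $\Omega\subset\R^3_+$, and the first with $w=z$ when $\Omega\supset\R^3_+$.
The result is
\[
\int_{B_r}|\nabla(u-z)|^2\,dx=\int_{S_r^+}\phi\,\partial_\nu\phi\,ds\mp\frac d2,
\]
with the upper sign in the first case.
The surface integral tends to zero as $r\to\infty$.
Thus $d=0$ implies $u=z$, that is, $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ground}]
Subscripts now indicate the scatterer.
By~\eqref{eq:alphadata} and analytic continuation of the data, $\alpha_1=\alpha_2$ for all $\xi\in\R^2$ and $k>0$.
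Proposition~\ref{prop:square} gives $\beta_1^2=\beta_2^2$ and $d_1=d_2$.
Since $\beta_j$ is real analytic, $\beta_1=s\beta_2$ with a constant sign $s$.

Put $w=\partial_3(\phi_1-s\phi_2)$.
Then $w$ is even in $x_3$, and $W(w,\psi_{\xi,0})=0$ for every $\xi$.
The derivative $\partial_\xi^\gamma\psi_{\xi,0}$ at $\xi=0$ is the harmonic polynomial that is even in $y_3$ and equals $(iy')^\gamma$ on $\{y_3=0\}$.
Hence $W(w,H)=0$ for all harmonic polynomials $H$ that are even in $y_3$.
For odd $H$ this holds by parity.
All multipole coefficients of $w$ therefore vanish, and $\phi_1=s\phi_2$.

If $s=1$, Lemma~\ref{lem:static} gives $\Omega_1=\Omega_2$.
Among any three air regions with the same data, two must therefore coincide.
If $s=-1$, then $d_1=-d_2$, so $d_1=0$.
When $\Omega_1\subset\R^3_+$ or $\Omega_1\supset\R^3_+$, Proposition~\ref{prop:square} gives $\phi_1=0$.
Then $\phi_1=\phi_2$, and Lemma~\ref{lem:static} applies again.
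\end{proof}

\section{Conclusion}\label{sec:conclusion}
Monostatic echoes on a small aperture and a short frequency interval determine the shape of a conducting body, with no assumption of convexity, visibility, or weak scattering.
For planar and cylindrical apertures, one polarization and the delivered power are enough, and the material need not be known.
For spherical apertures and for far-field data over a ground plane, the proofs use conservation of energy and apply to perfect conductors.

The results concern uniqueness of the shape.
They rely on analytic continuation to zero frequency, and they give neither a stability estimate nor the interior material parameters.
We have not treated spherical apertures with $a<R<2a$ or far-field data in free space.
For a perturbation of the ground plane that has both raised and indented parts and satisfies $d=0$, we have not excluded one alternative surface.

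\appendix
\section{A compactness lemma}\label{app:compact}
We use the Maxwell compactness theorem~\cite{We,Pi}: for a bounded Lipschitz domain $O$, the space $H_0(\curl;O)\cap H(\dv;O)$ is compactly embedded in $L^2(O)^3$.

\begin{lemma}\label{lem:compact}
Let $k_n\in\K$ tend to $k\in\K\cup\{0\}$, and let $E_n^i$ be incident fields at $k_n$ that converge uniformly on $B_b$.
Let $(E_n,E_n^s)$ be corresponding solutions, with $E_n$ bounded in $L^2(B_b)$.
Along a subsequence, $E_n$ converges to a field $E$ in $L^2(B_b)$ and weakly in $H_{\rm loc}(\curl;B_b)$, and $E_n^s$ converges to an outgoing field in $C^\infty(\{|x|>a\})$.
If $k=0$, then
\begin{equation}\label{eq:lossylimit}
\int_L\sigma E\cdot\nabla v\,dx=0\qquad\text{for all }v\in H^1(L).
\end{equation}
\end{lemma}
\begin{proof}
We pass to subsequences without comment.
The Helmholtz solutions $E_n^s$ are bounded in $L^2$ on the shell $a<|x|<b$.
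Interior estimates and~\eqref{eq:green} give their convergence to an outgoing field.
It remains to treat $\chi E_n$.

Let $O=B_b\setminus\overline P$.
Testing~\eqref{eq:weak} with $\chi\overline E_n$ shows that $\chi E_n$ is bounded in $H_0(\curl;O)$.
Write $\chi E_n=\nabla w_n+Z_n$, where $w_n\in H_0^1(O)$ and $\dv Z_n=0$.
The sequence $w_n$ is bounded in $H^1_0(O)$, so it converges in $L^2(O)$.
By the compactness theorem, $Z_n$ also converges in $L^2(O)$.
For $v\in H_0^1(O)$, testing~\eqref{eq:weak} with $\nabla(\chi v)$ gives
\begin{equation}\label{eq:scalar}
\int_O\Big(\varepsilon+\frac{i\sigma}{k_n}\Big)(\nabla w_n+Z_n)\cdot\nabla v\,dx=-\int_O(E_n\cdot\nabla\chi)\,v\,dx.
\end{equation}
The right side converges in $H^{-1}(O)$.
If $k\ne0$, the coefficients converge uniformly, and they are uniformly coercive because $\re(i/k_n)\ge0$.
Hence $w_n$ converges in $H_0^1(O)$.

Let $k=0$.
Multiplying~\eqref{eq:scalar} by $k_n$, we obtain
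\begin{equation}\label{eq:lossy}
\Big|\int_L\sigma(\nabla w_n+Z_n)\cdot\nabla v\,dx\Big|\le C|k_n|\,\|v\|_{H^1(O)}.
\end{equation}
Apply this for two indices $n,n'$ with $v=\overline{w_n-w_{n'}}$, and subtract.
It follows that $w_n$ converges in $H^1(L)$.
Let $\widetilde w_n$ be the image of $w_n|_L$ under a bounded extension operator $H^1(L)\to H_0^1(O)$.
Then $\widetilde w_n$ converges, and $w_n-\widetilde w_n$ vanishes in $L$.
For test functions that vanish in $L$, the coefficient in~\eqref{eq:scalar} is the identity.
Thus $w_n-\widetilde w_n$ converges in $H_0^1(O)$ as well.

In both cases $\chi E_n$ converges in $L^2(O)$.
Passing to the limit in~\eqref{eq:lossy} gives~\eqref{eq:lossylimit}.
\end{proof}

\end{document}
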